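\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title[Finiteness of conformal and projective invariants]{Hilbert's finiteness problem for conformal and projective invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scalar invariants of bounded order of a parabolic geometry are the invariants of a non-reductive group, so Hilbert's finiteness theorem does not apply to them. We show that its conclusion is false for both conformal and projective structures. For each $k\ge3$ and all sufficiently large dimensions, the algebra of invariants of order at most $k$ is not finitely generated. In dimensions $n\ge18$ this happens already in order three, which is the least possible order. Finiteness is restored by a bounded loss of derivatives: for every $|1|$-graded geometry with simple complexified Lie algebra, all invariants of order at most $k$ are polynomials in finitely many invariants of order at most $3n(n+1)k$.
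\end{abstract}

\maketitle

The first invariant theorem for Riemannian metrics has two parts. All polynomial scalar invariants are complete contractions of covariant derivatives of the curvature, and those of order at most $k$ are polynomials in finitely many among them. The second part is Hilbert's theorem, and it rests on the reductivity of the orthogonal group.

For conformal and projective structures the relevant group is parabolic. Fefferman \cite{F} initiated the invariant theory of such groups, and analogues of the first part were obtained by Bailey, Eastwood and Graham \cite{BEG} and by Gover \cite{Go1,Go2}. For all parabolic geometries, \v Cap and Slov\'ak \cite{CS} determined the \emph{nearly invariant} expressions, which depend only tensorially on the one-form $\Upsilon$ describing a change of Weyl structure. They regard this as a weak first invariant theorem, since it remains to find the expressions fixed by the vector group of all $\Upsilon$. Whether finitely many of these generate the others in a given order is an instance of Hilbert's fourteenth problem.

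Vector groups are the classical source of counterexamples to that problem, from Nagata \cite{N} and Mukai \cite{Mu} to the recent two-dimensional example of Tevelev \cite{T}. Those actions were constructed for the purpose, whereas here the action is prescribed by the geometry. On the geometric side, finiteness theorems are known once one admits denominators and invariant derivations, see \cite{KL,K,KS}. Kruglikov and Schneider \cite{KS} also show by examples that denominators cannot in general be avoided in differential generation. As far as we know, the question has remained open for the polynomial conformal or projective invariants of a fixed order.

We answer it in two directions. Let $A_k$ be the algebra of scalar invariants of order at most $k$ in dimension $n$, where curvature has order two. The algebra $A_2$ is finitely generated by Hilbert's theorem. Our main result, Theorem \ref{main}, is that $A_k$ is \emph{not} finitely generated if
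\begin{equation}\label{range}
k=3,\ n\ge18;\qquad k=4,\ n\ge10;\qquad\text{or}\qquad k\ge5,\ (k-2)(n-3)>8 .
\end{equation}
This holds for projective structures, and for conformal structures provided that $n$ is odd or $k<n$. Thus for $n\ge18$ the conformal invariants formed from the Weyl tensor and its first derivative need generators of arbitrarily high degree. In the other direction, Theorem \ref{finite} shows that $A_k$ always lies in a finitely generated algebra of invariants of higher order. This is true for all $k$ and $n$, and it also covers almost Grassmannian and almost quaternionic structures. So the second part of the first invariant theorem survives with a loss of derivatives, and such a loss is necessary.

The obstruction we find is a vector bundle on a curve whose projective monodromy is infinite. This mechanism goes back to an example of Mumford \cite[Example I.10.6]{H}, and it also underlies \cite{T}. The main work is to locate such a bundle in the space of jets, and to do so at a point which scalar invariants can detect.

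Section 1 describes the jets and brings the action on them into a linear form. The finiteness theorem is proved in Section 2. Section 3 constructs the obstruction and proves the main result.

\section{Jets and the curvature module}

\subsection{The algebras of invariants}\label{jets}
Let $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ be a complex simple $|1|$-graded Lie algebra with $n=\dim\fg_{-1}\ge2$. The geometries attached to its real forms are projective structures or first order $G_0$-structures, see \cite{book}. They include conformal structures of any signature with $n\ge3$. As we only deal with polynomials, we complexify throughout. Put
$$T=\fg_{-1},\qquad H=\fg_1=T^*,\qquad U=\exp H,\qquad S=\operatorname{Sym}H=\C[T].$$
Let $L$ be the connected semisimple part of $G_0$. It is $SO(n)$ in the conformal case and $SL(n)$ in the projective case. \emph{Weight} refers to the action of the grading element.

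We describe the jets as Graham \cite{Gr} does in the conformal case. In coordinates around $0\in T$, a structure is a function with values in a $G_0$-module $E$. For $G_0$-structures we require the standard frame to be admissible at $0$, and we use $E=\mathfrak{gl}(T)/\fg_0$ as an equivariant chart on $GL(T)/G_0$. For conformal structures this gives $E=S^2_0H$. For projective structures we use the trace-free Christoffel symbols, so $E=(S^2H\otimes T)_0$. The Taylor coefficients are the components of positive weight in $S\otimes E$. The weight of a coefficient is its degree, increased by one in the projective case.

The formal diffeomorphisms with identical linear part form a group $U\ltimes\Delta$. Here $\Delta$ consists of those whose quadratic part lies in a fixed $G_0$-invariant complement to $\fg_1\subset S^2H\otimes T$. Linearizing the action at the flat structure gives a $\fg$-equivariant operator
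$$D_0:S\otimes T\to S\otimes E$$
with kernel $\fg$. We call its cokernel $W=\bigoplus_{j\ge1}W_j$ the \emph{curvature module}.

The flow of a vector field $\eta$ of weight $j$ changes the coefficient of weight $j$ by $D_0\eta$ and fixes the lower ones. Identify each $W_j$ with a $G_0$-invariant complement to the image of $D_0$. By induction on the weight, every $\Delta$-orbit meets $\prod_jW_j$ exactly once, and the normalization is polynomial. So the jets of weight at most $k$ modulo $\Delta$ form an affine space $\cX_k\cong\bigoplus_{j\le k}W_j$. The group $G_0$ acts on it linearly, and $U$ acts polynomially.

Put $R_k=\C[\cX_k]$ and $R=\bigcup_kR_k$, with the coordinates on $W_j$ counted in weight $j$. Let $\fm\subset R$ be the ideal of the flat structure. Then $H$ acts by commuting derivations which lower the weight by one and preserve $\fm$. The module $\fm^d/\fm^{d+1}$ is the graded dual of $S^dW$. The algebra of \emph{scalar invariants of order at most $k$} is
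$$A_k=R_k^{\,L\ltimes U}.$$
Its homogeneous elements are the usual density valued polynomial invariants, with dependence on an orientation allowed. For conformal and projective structures, they are the invariants involving at most $k-2$ covariant derivatives of the curvature.

\subsection{The deformation complex}\label{complex}
We always regard $W$ as an $S$-module through the action of $H\subset\fg$. The generalized Bernstein--Gelfand--Gelfand resolution \cite{Le} gives an exact sequence of $\fg$-modules
$$0\to\fg\to S\otimes T\to S\otimes E\to S\otimes H^2(\fg_{-1},\fg).$$
The graded dual of the last term is a finite sum of generalized Verma modules without finite dimensional quotients. Hence $W$ has finite length and no non-zero finite dimensional submodule. In particular, $W$ is finitely generated over $S$. Moreover, no non-zero element of $W$ is killed by $H$, since it would generate a finite dimensional submodule.

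For the rest of this section we assume:
\begin{itemize}
\item[$(*)$] The geometry is projective with $n\ge4$, or it is conformal with $n\ge5$. In the conformal case, $n$ is odd or $k<n$.
\end{itemize}
In the conformal case we take $G_0$ to contain the full group $O(n)$. For $\phi\in E$ and $x\in T$, write $\phi\cdot x$ for $\phi(x,\,\cdot\,)$ in the conformal case and for $\phi(x,x)$ in the projective case.

Passing to contragredient modules turns $S\otimes T$ and $S\otimes E$ into generalized Verma modules, on which $H$ acts by multiplication. It turns $D_0$ into the map $\phi(x)\mapsto\phi(x)\cdot x$. We obtain an exact sequence
\begin{equation}\label{res}
0\to\cT\to S\otimes E\to S\otimes T\to\fg\to0,\qquad \cT=\{\phi:\phi(x)\cdot x=0\}.
\end{equation}
Its two middle terms are free over $S$, and $\cT$ is contragredient to $W$. Put $X=\cT/\cT_{>k}$.

\begin{prop}\label{selfdual}
Under $(*)$, $W/W_{>k}\cong X$ as graded $G_0$-equivariant $S$-modules.
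\end{prop}
\begin{proof}
By \ref{complex}, $\cT$ is generated by its lowest component $\cT_2$, the irreducible module of Weyl tensors. The contravariant form therefore gives a $(\fg,G_0)$-homomorphism $\cT\to W$ which is bijective in weight two. If its kernel is non-zero, then the lowest component of the kernel has some weight $j>2$ and consists of singular vectors in $S\otimes E$. These correspond to invariant differential operators on the flat model, from sections of $E$ to irreducible bundles.

In the conformal case the only such operator of order $j>2$ is the linearized obstruction tensor, with $j=n$ even. This follows from the classification of Boe and Collingwood \cite{BC}, see \cite{GH}. In the projective case, the infinitesimal character only allows the later terms of the deformation complex as targets. Their highest weights for $GL(H)$ have at least three positive entries, while those occurring in $S\otimes E$ have at most two.

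So the map is injective in weights at most $k$. It is bijective there because the dimensions agree.
\end{proof}

The action of $U$ on $\cX_k$ is given by non-linear formulae in general. The next result removes this difficulty.

\begin{prop}\label{linear}
Under $(*)$, there is a $G_0\ltimes U$-equivariant isomorphism of varieties $\cX_k\cong X$.
\end{prop}
\begin{proof}
Let $\fm_k=\fm\cap R_k$. It suffices to split $\fm_k\to\fm_k/\fm_k^2=X^*$ equivariantly, and we do so modulo successive powers of $\fm_k$. After dualizing, each step asks for a splitting of an extension of $S^dX$ by $X$ with $d\ge2$, in the category of graded $G_0$-equivariant $S$-modules.

It is enough to split the pullback of this extension to $S^d\cT$. Indeed, $S^d\cT\to S^dX$ is bijective in weights at most $k$, and a retraction onto $X$ vanishes in higher weights. A minimal free resolution shows that $\operatorname{Ext}^1(S^d\cT,X)$ is a subquotient of $\operatorname{Hom}_{G_0}(\Tor_1^S(\cT^{\otimes d},\C),X)$.

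The tensor product of a free $S$-module with any module is free for the diagonal action. Using \eqref{res} once for each factor, we get
$$\Tor^S_1(\cT^{\otimes d},\C)\cong H_j(H,\fg^{\otimes d}),\qquad j=2d+1\ge5,$$
where the right hand side is Lie algebra homology. We may assume $j\le n$. We show by Kostant's theorem \cite{Ko} that this module has no $G_0$-constituent in common with $\cT$.

In the projective case, its constituents have highest weights
$$(\lambda_1+1,\dots,\lambda_j+1,\lambda_{j+2},\dots,\lambda_{n+1}),$$
where $\lambda$ is a highest weight of $\mathfrak{gl}(n+1)$ in $\fg^{\otimes d}$. At most $d$ entries of $\lambda$ are negative and $n\ge2d+1$, so $\lambda_3\ge0$. Hence at least three of the displayed entries are positive, which does not happen in $\cT$.

In the conformal case, suppose that a constituent $\tau$ of $\cT$ occurs in $H_j(H,F)$, where $F\subset\fg^{\otimes d}\subset(\C^{n+2})^{\otimes2d}$ is irreducible for $O(n+2)$. The module $S^aH\otimes S^2H$ is spanned by generic tensors $u^a\otimes v^2$, each fixed by a conjugate of $O(n-2)$. So $\tau$ contains a non-zero vector fixed by $O(n-2)$. The Hochschild--Serre spectral sequence for $\C^{n-2}\subset H$ then gives such a vector in $H_i(\C^{n-2},F)$ for some $i$ with $3\le j-2\le i$.

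Now $\C^{n-2}$ is the nilradical of a parabolic subalgebra in a copy of $\mathfrak o(n)\subset\mathfrak o(n+2)$. Decompose $F$ into irreducibles $F'$ for this copy of $O(n)$. By Kostant's theorem, a trivial $\mathfrak{so}(n-2)$-module occurs in positive degree only if $i=n-2$ and $F'$ is $S^\ell_0\C^n$ or $S^\ell_0\C^n\otimes\det$. In the first case $O(n-2)$ acts on it by the determinant, so we are in the second case. The Young diagram of $F'$ is then $(\ell,1^{n-2})$, or $(1^n)$ if $\ell=0$. It has at most $2d\le n-1$ boxes. This forces $\ell=1$, $j=n$ and $F=\Lambda^{n-1}\C^{n+2}$. Consequently
$$\tau=\det\otimes F^{U}=\det\otimes\Lambda^{n-2}H=\Lambda^2H.$$
But $\Lambda^2H$ occurs in $S\otimes S^2_0H$ only through the symmetric products $|x|^{2a}\,x\odot\omega x$ with $\omega$ skew, and these do not lie in $\cT$. This is a contradiction.
\end{proof}

\section{Finiteness with a loss of derivatives}

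In this section $\fg$ is any of the algebras from \ref{jets}, and $(*)$ is not assumed. Put $N=n(n+1)$.

\begin{prop}\label{free}
For $d\ge N$, the $S$-module $W^{\otimes d}$ is free. Consequently, the graded dual of $\fm^N$ is free.
\end{prop}
\begin{proof}
View $W$ as a $G_0$-equivariant coherent sheaf on $T$. The identity component of $G_0$ has finitely many orbits on $T$. The projective dimension of $W$ is constant along each orbit. It is at most the codimension of the orbit, since this is true at the generic point. At the origin it is at most $n-1$, because no non-zero element of $W$ is killed by $H$.

View $W^{\otimes d}$ as a sheaf on $T^d$, on which $S$ acts through the sum map $T^d\to T$. Let $\mathfrak p$ be a scheme point of the zero fiber of this map. It lies in a product $\Pi$ of $d$ orbits, of which $b$ are equal to $\{0\}$, say. The Auslander--Buchsbaum formula gives
$$\operatorname{depth}(W^{\otimes d})_{\mathfrak p}\ge b+\operatorname{codim}_\Pi\mathfrak p .$$
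We claim that the right hand side is at least $n$. We may assume $b<n$, so that the non-zero factors of $\Pi$ contain $n$ disjoint blocks of $n$ factors each.

A non-zero orbit is a cone which spans $T$. Adding it to a proper irreducible closed subset of $T$ therefore raises the dimension. So the sum map of each block is dominant, and hence it is a submersion outside a proper closed subset. The locus in $\Pi$ where this fails for all $n$ blocks has codimension at least $n$. Elsewhere the total sum map is a submersion, and its zero fiber has codimension $n$. This proves the claim.

Thus the ideal generated by the $n$ components of the sum map has depth $n$ on $W^{\otimes d}$. The higher Koszul homology vanishes, so $\Tor_1^S(W^{\otimes d},\C)=0$. A graded module which is bounded below and has this property is free. Its direct summand $S^dW$ is then free as well. Finally, the graded dual of $\fm^N$ has an exhaustive increasing filtration with quotients $S^dW$, $d\ge N$.
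\end{proof}

\subsection{Passing to a reductive group}\label{transfer}
We use the classical transfer principle, see \cite{Gs}. Let $V=\C v_0\oplus H$, and embed $U$ into $SL(V)$ as the maps which fix $H$ and send $v_0$ to $v_0+\Upsilon$. Let
$$B_l=(\C[SL(V)]\otimes R_l)^U$$
be the algebra of functions with $f(gu^{-1},ux)=f(g,x)$. It is a normal domain. The reductive group $\bG=SL(V)\times L$ acts on it through $(g,x)\mapsto(g'g\ell^{-1},\ell x)$, and $B_l^{\bG}=A_l$.

\begin{thm}\label{finite}
For every $k\ge1$ there are finitely many scalar invariants of order at most $3n(n+1)k$ such that every scalar invariant of order at most $k$ is a polynomial in them.
\end{thm}
\begin{proof}
Put $l=3Nk$. Extend $v_0$ by a basis $v_1,\dots,v_n$ of $H$. Let $\xi_0,\dots,\xi_n$ be the cofactors of the column $gv_0$ of $g\in SL(V)$. They are $U$-invariant. We write $\fa$ for their linear span.

Where $\xi_i\neq0$, there is a unique $u_i(g)\in U$ with $g\,u_i(g)^{-1}v_0=\xi_i^{-1}v_i$. The entries of $\xi_iu_i$ are regular on $SL(V)$, and $u_i(gu^{-1})=u_i(g)u^{-1}$. Let $x_\alpha$ be homogeneous coordinates on $\cX_k$, of weights $w_\alpha\le k$. Then
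$$b_{i\alpha}(g,x)=\xi_i(g)^{w_\alpha}\,x_\alpha(u_i(g)x)$$
is a $U$-invariant element of $\C[SL(V)]\otimes\fm_{\le k}$. For $f\in A_k$ of weight $w$, substituting $b_{i\alpha}$ for $x_\alpha$ gives
\begin{equation}\label{subst}
\xi_i^wf=f(b_{i\alpha}).
\end{equation}

Let $b$ be a product of $N$ of the $b_{i\alpha}$. It lies in $\C[SL(V)]\otimes F$, where $F=(\fm^N)_{\le Nk}$. Let $U$ act on $\C[H]$ by translations, and grade $\C[H]$ by degree. By the dual form of Proposition \ref{free}, the inclusion of $F=F\otimes1$ into $\fm^N$ extends to a graded $U$-homomorphism $\rho:F\otimes\C[H]\to\fm^N$.

The coordinates $t_j$ of $g(v_0+\Upsilon)$ are $U$-invariant functions of $(g,\Upsilon)$, and $\sum_j\xi_jt_j=1$. Therefore
\begin{equation}\label{divide}
b=(1\otimes\rho)\Big(b\,\big(\textstyle\sum_j\xi_jt_j\big)^{2Nk}\Big)\in\fa^{2Nk}B_l .
\end{equation}
Choose a finitely generated $\bG$-stable subalgebra $B'\subset B_l$ which contains the $\xi_i$, the $b_{i\alpha}$, and the coefficients in the finitely many relations \eqref{divide}.

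Let $f\in A_k$ have weight $w\ge Nk$. Each monomial of $f$ has degree at least $w/k$, so it contains at least $w/(2Nk)$ disjoint groups of $N$ factors. By \eqref{subst} and \eqref{divide},
$$\xi_i^wf\in\fa^wB'\qquad\text{for all }i.$$
Given a valuation which is non-negative on $B'$, choose $i$ such that $\xi_i$ has minimal value. Then this relation shows that $f$ has non-negative value. Hence $f$ lies in the normalization $B''$ of $B'$.

The algebra $B''$ is finitely generated, $\bG$-stable and contained in $B_l$. By Hilbert's theorem, $(B'')^{\bG}$ is a finitely generated subalgebra of $A_l$. It remains to adjoin the finite dimensional space of elements of $A_k$ of weight less than $Nk$, and to split all generators into homogeneous parts.
\end{proof}

\section{The failure of finite generation}

From now on we assume $(*)$ and \eqref{range}. Put $c=3$ if $k=3$, $c=2$ if $k=4$, and $c=1$ if $k\ge5$. Further, put
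$$d=k-1,\qquad r=c+1,\qquad m=c+2,\qquad s=n-m.$$
Then \eqref{range} is equivalent to
\begin{equation}\label{ineq}
(k-2)s>2(m+1).
\end{equation}
For a scheme $Y$, we write $\cO(Y)$ for its algebra of global functions.

\subsection{A vector bundle on curves}
Let $Q^*$ be the bundle on $\mathbb P^r$ whose fiber at a point consists of the linear forms vanishing there. Its dual $Q$ is globally generated, of rank $r$, and $\det Q=\cO(1)$. Let $\F$ be the function field of the space of $c$-tuples of forms of degree $d$. Let $Y\subset\mathbb P^r_\F$ be the generic complete intersection curve which they define.

\begin{prop}\label{curve}
The $\F$-algebra of functions on the frame bundle of $Q^*|_Y$ is not finitely generated.
\end{prop}
\begin{proof}
Suppose that it is. Tensoring with the polynomials on $\F^r$ and taking $SL(r)$-invariants shows that
$$\textstyle\bigoplus_{a\ge0,\ b\in\mathbb Z}H^0(Y,S^aQ(b))$$
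is finitely generated. Grade this algebra by $\epsilon=a+rb$. Then each graded component is a finite module over the component $\epsilon=0$.

The bundle $S^aQ(b)$ has slope $\epsilon\deg(Y)/r$. For a fixed large $\epsilon$, Riemann--Roch bounds the dimension of its space of sections from below by a positive multiple of $a^{r-1}$. So we get a contradiction once we prove
\begin{equation}\label{growth}
h^0(Y,S^{rb}Q(-b))=O(b^{r-2}).
\end{equation}
By semicontinuity, it suffices to prove \eqref{growth} for one complex complete intersection curve of the same type.

If $Q$ is polystable on a smooth curve, then $\mathbb P(Q)$ carries a flat unitary structure there by the Narasimhan--Seshadri theorem \cite{NS}. The bundle $S^{rb}Q(-b)$ is associated to $\mathbb P(Q)$, and all its holomorphic sections are parallel. We use reduced curves whose components are of this kind and all pass through two points $p$ and $q$. A section is then determined by its value at $p$. This value is fixed by the element $\gamma\in PGL(Q_p)$ obtained by transport to $q$ along one component and back along another.

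Suppose that $\gamma$ is diagonalizable, with eigenvalues not all of the same modulus. Then the exponents of a fixed monomial satisfy two independent linear conditions, and \eqref{growth} follows. It remains to find such a curve in each case.

On the rational normal curve $[\kappa_0:\kappa_1t:\dots:\kappa_rt^r]$, the forms $x_i/\kappa_i-t\,x_{i-1}/\kappa_{i-1}$ identify $Q^*$ with $\cO_{\mathbb P^1}(-1)^r$. So the transport from $t=0$ to $t=\infty$ is
\begin{equation}\label{transport}
x_i\mapsto(\kappa_i/\kappa_{i-1})\,x_{i-1},\qquad i=1,\dots,r.
\end{equation}

For $d=2$ and $r=4$, take
$$x_0x_2=x_1^2,\qquad x_2x_4=x_3^2,\qquad x_0x_4-3x_1x_3+2x_2^2=0.$$
This is the union of the two curves with $\kappa=(1,1,1,u,u^2)$, $u=1,2$. It is reduced by B\'ezout's theorem. On $Q_p^*$ we get $\gamma=\operatorname{diag}(1,1,2,2)$.

For $d=3$ and $r=3$, take
$$x_1^3=x_0^2x_3,\qquad x_2^3-7x_1x_2x_3+6x_0x_3^2=0.$$
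This is the reduced union of the three curves with $\kappa=(1,1,u,1)$, $u=1,2,-3$. The first two give $\gamma=\operatorname{diag}(1,2,\frac12)$.

For $d\ge4$ and $r=2$, take a smooth plane curve $C$ of degree $e=d-2$ and two points $p,q\in C$. If $e=2$, then $Q|_C$ is polystable by the above. If $e\ge3$, a quotient line bundle of $Q|_C$ is globally generated, and it is non-trivial because $C$ lies on no line. Its degree is thus at least the gonality $e-1>e/2$, so $Q|_C$ is stable.

Now add a smooth conic through $p$ and $q$. Let $x_1$ be the equation of the line $pq$, and let $\tau:Q_p^*\to Q_q^*$ be any isomorphism with $\tau(x_1)\notin\C x_1$. Put $x_0=\tau(x_1)$ and $x_2=\tau^{-1}(x_1)$. By \eqref{transport}, the conic $x_0x_2=x_1^2$ has transport $\tau$. So $\gamma$ can be chosen freely in a dense open subset of $PGL(2)$.
\end{proof}

We next transfer this to Koszul relations. Let $\dim V'=m+1$. Let $\cK$ be the variety of tuples $(M_i,\alpha_i^\mu)$ with $1\le i\le m$ and $1\le\mu\le c$, where the $M_i\in V'$ are linearly independent, $\alpha_i^\mu\in S^dV'$, and $\sum_i\alpha^\mu_iM_i=0$ for each $\mu$.

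\begin{prop}\label{koszul}
The algebra $\cO(\cK)$ is not finitely generated.
\end{prop}
\begin{proof}
We suppress the index $\mu$. Write $V'=V_0\oplus\C z$, so that $\dim V_0=r+1$. Let $\cK_0$ be the variety of tuples consisting of independent $\ell_1,\dots,\ell_r\in V_0$ and $c$ forms $f\in S^dV_0$ in the ideal which they generate. The generic fiber of the projection $(\ell,f)\mapsto f$ is the frame bundle of Proposition \ref{curve}. By flat base change, $\cO(\cK_0)$ is not finitely generated. It therefore suffices to identify $\cO(\cK_0)$ with the invariants of a $\C^\times$-action on $\cO(\cK)$.

By exactness of the Koszul complex, $\alpha_i=\sum_jF_{ij}M_j$ with $F_{ij}=-F_{ji}\in S^{d-1}V'$. This is a surjection of vector bundles over the space of independent tuples $M$, whose complement has codimension two. So $\cO(\cK)$ consists of the polynomials in $(M,F)$ which depend only on $(M,\alpha)$ when $M$ is independent. Likewise, $\cO(\cK_0)$ consists of the polynomials in $\ell_j$ and $G_j\in S^{d-1}V_0$ which depend only on $\ell$ and $f=\sum_jG_j\ell_j$ when $\ell$ is independent.

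Let $t\in\C^\times$ act by substituting $tz$ for $z$, and in addition by multiplying $M_m$ and the $F_{ij}$ with $i,j<m$ by $t$. This action descends to $\cK$. The invariant polynomials in $(M,F)$ are exactly the polynomials $P$ in
$$\ell_j=M_j|_{z=0},\qquad G_j=F_{mj}|_{z=0}\qquad(j<m).$$
Since $f=\alpha_m|_{z=0}$, each $P\in\cO(\cK_0)$ lies in $\cO(\cK)$.

Conversely, let $P\in\cO(\cK)$, let $\ell$ be independent, and let $G$ and $G'$ give the same $f$. Then $G'_i-G_i=\sum_jb_{ij}\ell_j$ with $b$ skew. Take $M=(\ell,z)$, and for $i,j<m$ put
$$F_{mj}=G_j,\quad F_{ij}=0,\qquad F'_{mj}=G_j',\quad F'_{ij}=zb_{ij}.$$
Then $F$ and $F'$ give the same $\alpha$. Hence $P(\ell,G)=P(\ell,G')$, and $P\in\cO(\cK_0)$.
\end{proof}

\subsection{Homogeneous jets and good points}\label{good}
Put $\delta=k$ in the conformal case and $\delta=k-1$ in the projective case. Consider the $\bG$-module $\A$ and its subvariety $Z$ given by
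$$\A=(V\otimes T)\oplus(S^\delta V\otimes E),\qquad Z=\{(M,\phi):\ \rk M=n,\ \phi\cdot M=0\}.$$
Here $L$ acts on $T$ and $E$ only, and products are taken in $\operatorname{Sym}V$.

Let $M_*\in H\otimes T\subset V\otimes T$ be the identity. Send an element of $X$ with components $\phi_i$ of degree $i$ to $\sum_i\phi_iv_0^{\delta-i}/(\delta-i)!$. This identifies $X$ with the fiber of $Z$ over $M_*$, and it turns multiplication by $\Upsilon$ into $\Upsilon\,\partial/\partial v_0$. The group $SL(V)$ acts transitively on the tensors $M$ of rank $n$, and the stabilizer of $M_*$ is $U$. Thus $Z=SL(V)\times_UX$ is smooth, and Proposition \ref{linear} gives
$$\cO(Z)^{\bG}\cong A_k .$$

Call $p\in\A$ \emph{good} if the localization $\cO(Z)_\psi$ is finitely generated for some $\psi\in\C[\A]$ with $\psi(p)\ne0$. This is a version of the finite generation locus of Derksen and Kemper \cite{DK}. The good points form an open set, which is preserved by every automorphism of the variety $\A$ that preserves $Z$.

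If $\Sigma\to\A$ is a flat morphism from an affine variety, then $\cO(\Sigma\times_\A Z)=\cO(\Sigma)\otimes_{\C[\A]}\cO(Z)$. Being of finite type is a local property and descends along faithfully flat maps. So \emph{this algebra is finitely generated if and only if the image of $\Sigma$ consists of good points}.

Choose a basis of $T$, orthonormal in the conformal case. Let $T'$ be spanned by the $e_i$ with $1\le i\le m$, and $T''$ by the $e_a$ with $m<a\le n$. Upper indices denote the dual basis. Write $V=V'\oplus V''$, with bases $x_0,\dots,x_m$ of $V'$ and $y_a$ of $V''$. Put
$$M_0=\textstyle\sum_ay_a\otimes e_a .$$
For a covector $\eta$ and an endomorphism $D$, put $(\eta\odot D)(u,v)=\eta(u)Dv+\eta(v)Du$.

\begin{prop}\label{bad}
The point $(M_0,0)$ is not good.
\end{prop}
\begin{proof}
Suppose that it is. Let $\A'=(M_0+V'\otimes T')\times(S^\delta V\otimes E)$. Scaling $V'$ and $\phi$ contracts $\A'$ to $(M_0,0)$, so all points of $\A'$ are good. Hence so are all points in the image of the action map $GL(V)\times L\times\A'\to\A$.

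This map is a submersion. Indeed, at a point of $\A'$, the elements of $\mathfrak{gl}(V)$ which kill $V'$ move $M$ in all directions of $V\otimes T''$. Modulo these, the Lie algebra of $L$ supplies $V''\otimes T'$. The remaining directions are tangent to $\A'$. By \ref{good}, the algebra $\C[GL(V)\times L]\otimes\cO(Z')$ is finitely generated, where
$$Z'=\{(M',\phi):\ M'\in V'\otimes T',\ \rk M'=m,\ \phi\cdot(M_0+M')=0\}.$$
So $\cO(Z')$ is finitely generated. We construct morphisms $\cK\to Z'\to\cK$ whose composition is the identity. Then $\cO(\cK)$ is a quotient of $\cO(Z')$, contrary to Proposition \ref{koszul}. Both morphisms preserve $M'=\sum_iM_i\otimes e_i$, and we write $\alpha^\mu=\sum_i\alpha_i^\mu e^i$.

In the conformal case $c\le\binom s2$, so we can choose independent $\omega_\mu\in\mathfrak{so}(T'')$. Map $\alpha$ to the tensor whose only non-zero components are
$$\phi_{ia}=\phi_{ai}=\textstyle\sum_{\mu,b}\alpha_i^\mu(\omega_\mu)_{ab}\,y_b .$$
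It is trace-free and satisfies $\phi\cdot(M_0+M')=0$. Conversely, every point of $Z'$ satisfies $\sum_i\phi_{ia}M_i+\sum_b\phi_{ab}y_b=0$. Differentiate by $y_b$ at $y=0$ and skew over $a$ and $b$. This shows that the skew part $\beta_i$ of the matrix $\partial\phi_{ia}/\partial y_b|_{y=0}$ satisfies $\sum_i\beta_iM_i=0$.

In the projective case $c\le s^2$. Choose independent $\omega_\mu\in\mathfrak{gl}(T'')$, and map $\alpha$ to
$$\phi=\sum_\mu\alpha^\mu\odot\Big(\omega_\mu-\frac{\tr\omega_\mu}{m+1}\operatorname{id}_{T'}\Big).$$
Again $\phi$ is trace-free and $\phi\cdot(M_0+M')=0$. Conversely, for a point of $Z'$ put
$$(\beta_i)_a^b=\Big(\phi_{ia}^b+\tfrac12\sum_jM_j\,\frac{\partial\phi_{ij}^b}{\partial y_a}\Big)\Big|_{y=0}.$$
Differentiating the $b$-component of the equation of $Z'$ by $y_a$ at $y=0$ gives $\sum_i\beta_iM_i=0$.

In both cases $\beta_i$ has entries in $S^dV'$, and $\beta_i=\sum_\mu\alpha_i^\mu\omega_\mu$ on the image of $\cK$. Applying linear functionals dual to the $\omega_\mu$ gives the retraction.
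\end{proof}

The $\bG$-invariants cannot detect this failure at $(M_0,0)$, so we move it to a better point. Recall that a point is \emph{stable} if its orbit is closed and its stabilizer is finite. By the Hilbert--Mumford criterion, this means that no non-trivial one-parameter subgroup $\gamma(t)$ keeps it bounded as $t\to0$.

\begin{prop}\label{stable}
There is a $\bG$-stable point of $\A$ which is not good.
\end{prop}
\begin{proof}
Let $\sigma:V\otimes T\to S^\delta V\otimes E$ be polynomial with $\sigma(M)\cdot M=0$. Then $(M,\phi)\mapsto(M,\phi+\sigma(M))$ is an automorphism of $\A$ which preserves $Z$. So $(M_0,\sigma(M_0))$ is not good. We choose $\sigma$ such that this point is stable.

\emph{First}, we construct an $SL(V)$-stable pair of forms of degree $k$. For $0\le j\le m$, put $q_j=\sum_ay_a^2$ if $k\ge5$. If $k=3,4$, put $q_j=\sum_a\zeta^{ja}y_a^2$, where $\zeta$ is a primitive $s$th root of unity. In that case $s>m+1$ by \eqref{ineq}, so the $q_j$ are pairwise orthogonal for the Hermitian structure in which the $x_j,y_a$ are orthonormal. With a parameter $\kappa>0$, let
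$$\lambda_1=\textstyle\sum_jx_j^{k-2}q_j,\qquad\lambda_2=\kappa\sum_ay_a^k .$$
The functional $D\mapsto\langle D\lambda_1,\lambda_1\rangle+\langle D\lambda_2,\lambda_2\rangle$ on $\mathfrak{gl}(V)$ vanishes on all off-diagonal matrix units. Its values on $x_j\partial_{x_j}$ and $y_a\partial_{y_a}$ are
$$\frac{(k-2)|\lambda_1|^2}{m+1}\qquad\text{and}\qquad\frac{2|\lambda_1|^2+k|\lambda_2|^2}{s}.$$
By \eqref{ineq}, they agree for a suitable $\kappa$. By the Kempf--Ness theorem \cite{KN}, the $SL(V)$-orbit of $(\lambda_1,\lambda_2)$ is then closed, and the Lie algebra of the stabilizer is spanned by its skew-Hermitian elements.

Let $D$ be such an element. From $D\lambda_2=0$ we get $Dy_a=0$, so $D$ preserves $V'$. Then $D\lambda_1=0$ reads $\sum_jx_j^{k-3}(Dx_j)\,q_j=0$, which forces $Dx_j=0$ for either choice of the $q_j$. So the pair is stable.

Let $\lambda_3,\dots,\lambda_m$ be distinct non-zero multiples of $\lambda_1+\lambda_2$ such that $\sum_{i=1}^m\lambda_i=0$. We can write $\lambda_i=\sum_aw_{ia}y_a^2$ with $w_{ia}\in S^{k-2}V$, $\sum_iw_{ia}=0$ and $w_{2a}=\kappa y_a^{k-2}$. Put
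$$P_i=e^i\otimes e_i,\qquad D_a=\textstyle\sum_iw_{ia}P_i,\qquad\Lambda=\sum_ay_a^2D_a=\sum_i\lambda_iP_i .$$

\emph{Second}, we define $\sigma$. In the conformal case, let $g'=\sum_ie^ie^i$. Let $C$ be the sum over $a$ of the Kulkarni--Nomizu products of $D_a$ with $e^ae^a-\frac1{m-2}g'$. Since $D_a$ is trace-free, $C$ is an algebraic Weyl tensor with coefficients in $S^{k-2}V$. Take $\sigma(M)=C(\,\cdot\,,M,\,\cdot\,,M)$. Then $\phi_0:=\sigma(M_0)$ equals $\Lambda$.

In the projective case, let $\theta$ be a covector vanishing on $T'$, and let $\psi\in S^{k-2}V\otimes E$ have values in $T'$. Then $2\theta(M)\psi-\theta\odot\psi(M,\,\cdot\,)$ is trace-free and vanishes on $(M,M)$. Let $\psi_0=\sum_ie^ie^i\otimes e_{i+1}$, with indices modulo $m$. Let $\sigma$ be the sum of these expressions for the pairs $(\theta,\psi)=(e^a,e^a\odot D_a)$ and $(e^n,\frac12y_n^{k-2}\psi_0)$. Then
$$\phi_0:=\sigma(M_0)=\textstyle\sum_ay_a\,e^a\odot D_a+y_n^{k-1}\psi_0,\qquad\phi_0(M_0,\,\cdot\,)=\Lambda .$$

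\emph{Third}, let $\gamma=(\gamma_1,\gamma_2)$ be a one-parameter subgroup of $SL(V)\times L$. Call a tensor bounded if its transform by $\gamma(t)$ stays bounded as $t\to0$. Suppose that $M_0$ and $\phi_0$ are bounded. Then $\Lambda$ is bounded, and so are its eigenvalues at each point of $V^*$. Hence $\lambda_1$ and $\lambda_2$ are bounded, and $\gamma_1$ is trivial by the first step.

Boundedness of $M_0$ now shows that the $e_a$ are bounded. Evaluate $\Lambda$ at a point where the $\lambda_i$ are distinct and non-zero. The $P_i$ are polynomials in the resulting endomorphism, so they are bounded. In the conformal case $P_i=e_i\otimes e_i$, and thus all basis vectors of $T$ are bounded.

In the projective case, the covector $u\mapsto\tr(P_2\circ\phi_0(u,\,\cdot\,))$ equals $\kappa\sum_ay_a^{k-1}e^a$, so the $e^a$ are bounded. From $P_{i+1}\phi_0(P_i\,\cdot\,,P_i\,\cdot\,)$ we see that each $e^ie^i\otimes e_{i+1}$ is bounded. Let $o_i$ be the order of $\gamma_2(t)e_i$ at $t=0$. As $P_i$ is bounded and has trace one, $\gamma_2(t)e^i$ has order $-o_i$. Therefore $o_{i+1}\ge2o_i$ for all $i$ modulo $m$. The frame formed by the $t^{-o_i}\gamma_2(t)e_i$ and the $\gamma_2(t)e_a$ stays bounded together with its dual. Since $\det\gamma_2=1$, this gives $\sum_io_i=0$. So all the inequalities are equalities, and all $o_i$ vanish.

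In both cases $\gamma_2$ has only non-negative weights on $T$. As it has determinant one, it is trivial.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Suppose that $k=3$ and $n\ge18$, or $k=4$ and $n\ge10$, or $k\ge5$ and $(k-2)(n-3)>8$. Then the algebra of scalar invariants of order at most $k$ of $n$-dimensional projective structures is not finitely generated. If in addition $n$ is odd or $k<n$, the same holds for $n$-dimensional conformal structures of any signature.
\end{thm}
\begin{proof}
The assumptions imply $(*)$. Suppose that $A_k=\cO(Z)^{\bG}$ is finitely generated. We show that every stable point $p\in\A$ is good, which contradicts Proposition \ref{stable}.

Let $\Gamma$ be the finite stabilizer of $p$. Luna's slice theorem \cite{Lu} provides a smooth affine $\Gamma$-invariant subvariety $\Sigma\ni p$ such that $\Sigma/\Gamma\to\A/\!\!/\bG$ is \'etale and
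$$\bG\times_\Gamma\Sigma\cong\A\times_{\A/\!\!/\bG}\Sigma/\Gamma .$$
In particular, $\bG\times\Sigma\to\A$ is \'etale. The preimage of $Z$ is $\bG\times Z_\Sigma$, where $Z_\Sigma=Z\cap\Sigma$. So $Z_\Sigma$ is smooth, and $\cO(Z_\Sigma)$ is a finite product of domains. Pulling the isomorphism back to $Z$ and taking invariant functions gives
$$\cO(Z_\Sigma)^\Gamma=A_k\otimes_{\C[\A]^{\bG}}\cO(\Sigma/\Gamma),$$
which is finitely generated.

Each factor of $\cO(Z_\Sigma)$ is integral over the image of this algebra, with a finite extension of fraction fields. By Noether's theorem on the finiteness of integral closures, $\cO(Z_\Sigma)$ is finitely generated. Hence so is $\cO(\bG\times Z_\Sigma)$, and $p$ is good by \ref{good}.
\end{proof}

\subsection{Remark}
The algebra $A_k$ is positively graded with $\C$ in weight zero, so in the range of Theorem \ref{main} it is not even Noetherian. The invariants which do not depend on an orientation are not finitely generated either, by the theorem of Noether just used. The same is true for the algebra $R_k^U$ of tensor valued invariants, since $L$ is reductive. In all these dimensions and orders, the generators in Theorem \ref{finite} cannot be chosen of order at most $k$.

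The order three is optimal, because $U$ acts trivially on $\cX_2$. We do not claim that the bounds on $n$, or the bound in Theorem \ref{finite}, are optimal. Finite generation of $A_k$ itself is left undecided for $k\ge3$ outside the range of Theorem \ref{main}. This includes conformal structures in dimensions three and four, and in even dimensions with $k\ge n$. Theorem \ref{finite} does apply in those cases.

\end{document}
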